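\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\Z{{\mathbf{Z}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{conjecture}[subsection]{Conjecture}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Quantitative periodic Navier-Stokes: a short proof]{A short proof of the equivalence of qualitative and quantitative regularity for the periodic Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that global regularity for the Navier-Stokes system on $(\R/\Z)^3$ is equivalent to an \emph{a priori} bound
$$ \|u(T)\|_{H^1} \leq F(\|u_0\|_{H^1}) $$
for smooth solutions, required either for $T \leq 1$ or for all $T$. We give a short, self-contained proof which involves only smooth solutions and only two estimates. One is the energy inequality for a difference of solutions. The other is an enstrophy inequality with a polynomial weight, which yields local existence, persistence of regularity and smoothing at once. No well-posedness or stability theory in $H^1$ is needed, and short and long times are handled by the same argument.
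\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega := (\R/\Z)^3$. We study the Navier-Stokes system
\begin{equation}\label{ns}
\begin{split}
\partial_t u + (u \cdot \nabla) u &= \Delta u - \nabla p \\
\nabla \cdot u &= 0 \\
u(0,x) &= u_0(x)
\end{split}
\end{equation}
on $\Omega$. A \emph{smooth solution} on a time interval $I$ is a smooth field $u: I \times \Omega \to \R^3$ which obeys the first two equations for some smooth $p: I \times \Omega \to \R$. In \cite{tao}, Tao compared three statements. The first is the periodic regularity problem of \cite{feff}.

\begin{conjecture}[Global regularity]\label{reg}
Every smooth divergence-free $u_0: \Omega \to \R^3$ is the initial datum of a smooth solution on $[0,\infty)$.
\end{conjecture}

The other two ask for a bound that is uniform over all data of a given size.

\begin{conjecture}[Long-term bound]\label{long}
For some non-decreasing $F: \R^+ \to \R^+$, every smooth solution on an interval $[0,T]$ with $0<T<\infty$ obeys $\|u(T)\|_{H^1} \leq F(\|u_0\|_{H^1})$.
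\end{conjecture}

\begin{conjecture}[Short-term bound]\label{short}
For some non-decreasing $G: \R^+ \to \R^+$, every smooth solution on an interval $[0,T]$ with $0<T \leq 1$ obeys $\|u(T)\|_{H^1} \leq G(\|u_0\|_{H^1})$.
\end{conjecture}

The purpose of this note is to give a simpler proof of the following result.\footnote{We keep the word ``conjecture'' from \cite{tao}. See \cite{leiren} for a proof of OpenAI's recent theorem on blowup with smooth forcing, and for a report of an announcement by Alp\"oge and Buckmaster of blowup without forcing. We use none of these results, and the proof does not depend on whether the three statements are true.}

\begin{theorem}[Tao \cite{tao}]\label{main}
Conjectures \ref{reg}, \ref{long} and \ref{short} are equivalent.
\end{theorem}

The substance of the theorem is that regularity implies a uniform bound. The proof in \cite{tao} (see also \cite{tao-local}) takes a weak $H^1$ limit of initial data, and so needs a theory of rough solutions. These are constructed by a contraction argument and shown to be smooth by a bootstrap in fractional Sobolev spaces. A second bootstrap turns weak convergence of data into strong $H^1$ convergence of solutions, and this is iterated in time. Long times are then treated by a separate small data iteration.

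Two other arguments are close to ours. Constantin, Foias and Temam \cite{cft} (see also \cite[Chapter 12]{robinson}) derived uniform bounds from the hypothesis that all $H^1$ data have global strong solutions. To reach Theorem \ref{main} from their result, one has to add the local theory of such solutions and a smoothing theorem. Robinson and Sadowski \cite{rs} reduced regularity for a ball of $H^1$ data to a finite computation, by combining smoothing with the robustness of strong solutions under perturbation.

Our proof runs as follows. If the enstrophy is very large at a time $T$, then for any fixed level it exceeds that level on an interval of definite length before $T$. For a low level this interval is long, and the energy inequality then bounds $T$. For a high level it keeps the solution away from any fixed smooth solution in $L^2_t H^1_x$. But a sequence of solutions with bounded $H^1$ data has a \emph{smooth} limit point at a fixed positive time, and Conjecture \ref{reg} then supplies a smooth solution which a subsequence approaches in just this norm. Rough or weak solutions, Duhamel's formula, bootstrapping of regularity, $H^1$ stability, small data decay and the reduction to mean zero are all avoided. Beyond Gronwall's inequality and ODE theory, we quote only the Sobolev, Rellich and Arzel\`a-Ascoli theorems.

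The ideas behind the individual steps are classical. The lower bound on the enstrophy before a large value, and its use with the energy inequality to bound the time, are due to Leray \cite{leray}. Lemma \ref{energy} is the usual uniqueness estimate \cite{leray}, \cite{serrin}. Playing $L^2_t H^1_x$ convergence against the local lifespan goes back, as far as we know, to \cite{cft}, and using compactness after the flow has smoothed the data is in the spirit of \cite{rs}. Proposition \ref{weighted} is modelled on the Gevrey estimate of Foias and Temam \cite{ft}. Our contribution is the economy of the argument. Its main source is that we replace their weight $e^{t|\xi|}$ by $(1+(s+t)|\xi|/m)^m$. The resulting norms are finite for all smooth data, and the lifespan depends on neither $m$ nor $s$, so that one computation gives all the local theory that the theorem requires.

\subsection{Notation}

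We write $\|f\|$ for the $L^2(\Omega)$ norm, and $\|f\|_{H^1}^2 := \|f\|^2 + \|\nabla f\|^2$. Frequencies $\xi,\eta$ range over $2\pi\Z^3$, and $f(x) = \sum_\xi \hat f(\xi) e^{i \xi \cdot x}$. The notation $X \lesssim Y$ means that $X \leq CY$ with $C$ absolute. For smooth $f$, an integer $m \geq 1$ and a real $s \geq 0$, set
$$ \|f\|_{m,s}^2 := \sum_\xi |\xi|^2 \Big(1 + \frac{s|\xi|}{m}\Big)^{2m} |\hat f(\xi)|^2. $$
This is a polynomial in $s$, and by Plancherel's theorem
\begin{equation}\label{norms}
\|\nabla f\| = \|f\|_{m,0} \leq \|f\|_{m,s}, \qquad (s/m)^m \|\nabla^{m+1} f\| \leq \|f\|_{m,s}.
\end{equation}

\section{Estimates for smooth solutions}

\begin{lemma}[Energy estimate]\label{energy}
Let $u,v$ be smooth solutions on $[a,b]$, with $|\nabla v| \leq K$ on $[a,b] \times \Omega$. Then
$$ \|u(b)-v(b)\|^2 + 2\int_a^b \|\nabla (u-v)\|^2\ dt \leq e^{2K(b-a)} \|u(a)-v(a)\|^2. $$
\end{lemma}

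\begin{proof}
The difference $h := u-v$ obeys $\partial_t h + (u \cdot \nabla) h + (h \cdot \nabla) v = \Delta h - \nabla q$, where $q$ is the difference of the pressures. Since $u$ and $h$ are divergence-free, integrating against $h$ gives
$$ \partial_t \|h\|^2 + 2\|\nabla h\|^2 = -2 \int_\Omega h \cdot (h \cdot \nabla) v\ dx \leq 2K \|h\|^2. $$
Multiply by $e^{2K(b-t)} \geq 1$ and integrate over $[a,b]$.
\end{proof}

We prove the second estimate for \eqref{ns} and its Galerkin approximations together. For $1 \leq N \leq \infty$, let $P_N$ be the orthogonal projection onto the divergence-free fields with frequencies $|\xi| \leq N$, and consider
\begin{equation}\label{gal}
\partial_t u = \Delta u - P_N\big((u \cdot \nabla) u\big), \qquad u = P_N u.
\end{equation}
For smooth $u$, the case $N=\infty$ is equivalent to the Navier-Stokes system, with pressure $p = -\Delta^{-1} \nabla \cdot ((u \cdot \nabla) u)$.

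\begin{proposition}[Weighted enstrophy estimate]\label{weighted}
There is an absolute constant $c>0$ with the following property. Let $A>0$, $m \geq 1$, $s \geq 0$ and $1 \leq N \leq \infty$. If $u$ is a smooth solution of \eqref{gal} on $[0,T]$ with $T \leq cA^{-4}$ and $\|u(0)\|_{m,s} \leq A$, then
$$ \|u(t)\|_{m,s+t} \leq 2A \qquad \text{for } 0 \leq t \leq T. $$
\end{proposition}

\begin{proof}
Set $w(\xi) := (1+(s+t)|\xi|/m)^m$, suppressing the dependence on $t$. By the triangle inequality, and because non-zero frequencies have $|\xi| \geq 2$,
\begin{equation}\label{w}
w(\xi) \leq w(\eta) w(\xi-\eta), \qquad \partial_t w \leq |\xi| w \leq \tfrac12 |\xi|^2 w.
\end{equation}
Let $a(\xi) := w(\xi) |\hat u(\xi)|$, and put
$$ y := \sum_\xi |\xi|^2 a(\xi)^2 = \|u(t)\|_{m,s+t}^2, \qquad z := \sum_\xi |\xi|^4 a(\xi)^2. $$
As $u$ is smooth and $w$ grows polynomially, these series converge and may be differentiated in $t$ term by term.

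The symbol of $P_N$ at $\xi$ is an orthogonal projection of $\C^3$ which fixes $\hat u(\xi)$. Hence \eqref{gal} gives
$$ \tfrac12 \partial_t |\hat u(\xi)|^2 = -|\xi|^2 |\hat u(\xi)|^2 - \operatorname{Re} \sum_\eta i \big(\hat u(\eta) \cdot (\xi-\eta)\big)\ \hat u(\xi-\eta) \cdot \overline{\hat u(\xi)}. $$
The term $\eta=0$ is purely imaginary, since $\hat u(0)$ is real, and so it drops out. Using \eqref{w}, we obtain
$$ \partial_t \big(a(\xi)^2\big) \leq -|\xi|^2 a(\xi)^2 + 2a(\xi) \sum_{\eta \neq 0} a(\eta) |\xi-\eta| a(\xi-\eta). $$
Multiply by $|\xi|^2$ and sum in $\xi$, applying Cauchy-Schwarz for each fixed $\eta$:
$$ y' \leq -z + 2(yz)^{1/2} \sum_{\eta \neq 0} a(\eta). $$
For every $R>0$ there are $O(R^3)$ non-zero frequencies with $|\eta| \leq R$. By Cauchy-Schwarz and a sum over dyadic shells,
$$ \sum_{\eta \neq 0} a(\eta) \leq \Big(y \sum_{0<|\eta| \leq R} |\eta|^{-2}\Big)^{1/2} + \Big(z \sum_{|\eta|>R} |\eta|^{-4}\Big)^{1/2} \lesssim (Ry)^{1/2} + (z/R)^{1/2}. $$
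Taking $R = (z/y)^{1/2}$ gives Agmon's inequality $\sum_{\eta \neq 0} a(\eta) \lesssim (yz)^{1/4}$, which is trivial when $y=0$. Young's inequality now yields
$$ y' \leq -z + C y^{3/4} z^{3/4} \leq C_0 y^3 $$
with absolute constants $C, C_0>0$. Since $y(0) \leq A^2$, the function $y$ cannot reach $4A^2$ before the time $3A^2/(C_0 (4A^2)^3)$. Thus $c := 1/(32C_0)$ works.
\end{proof}

We fix this value of $c$ from now on. By \eqref{norms}, the conclusion of Proposition \ref{weighted} implies
\begin{equation}\label{bounds}
\|\nabla u(t)\| \leq 2A, \qquad \|\nabla^{m+1} u(t)\| \leq 2A \Big(\frac{m}{s+t}\Big)^m,
\end{equation}
the latter whenever $s+t>0$. When $s=0$ the hypothesis on the datum is simply $\|\nabla u(0)\| \leq A$, and \eqref{bounds} is a smoothing estimate. When $s>0$ it propagates regularity from time zero, which gives local existence.

\begin{corollary}[Local existence]\label{local}
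If $u_0$ is smooth and divergence-free with $\|\nabla u_0\|<A$, then \eqref{ns} has a smooth solution on $[0,cA^{-4}]$.
\end{corollary}

\begin{proof}
For finite $N$, let $u_N$ solve the finite-dimensional ODE \eqref{gal} with datum $P_N u_0$. Its mean is constant, and \eqref{bounds} with $s=0$ bounds its gradient, so it exists on all of $I := [0,cA^{-4}]$.

Given $m$, continuity in $s$ provides an $s>0$ with $\|u_0\|_{m,s} \leq A$. Then also $\|P_N u_0\|_{m,s} \leq A$, and \eqref{bounds} gives $\|\nabla^{m+1} u_N(t)\| \leq 2A(m/s)^m$ for all $N$ and all $t \in I$. So $u_N$ is bounded in every $H^k$, uniformly in $N$ and $t$. Differentiating \eqref{gal} in time, and noting that $P_N$ does not increase $H^k$ norms, we see inductively that the same holds for each $\partial_t^j u_N$. By the Sobolev and Arzel\`a-Ascoli theorems, a subsequence converges in $C^\infty(I \times \Omega)$. The limit solves \eqref{gal} with $N=\infty$ and datum $u_0$.
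\end{proof}

\section{Proof of Theorem \ref{main}}

Conjecture \ref{long} implies Conjecture \ref{short} with $G=F$, so two implications remain. We use freely that the equation is invariant under time translation.

\subsection{Derivation of Conjecture \ref{reg} from Conjecture \ref{short}}

Two smooth solutions on adjacent closed intervals which agree at the common endpoint join to form a smooth solution, because \eqref{gal} expresses every time derivative at that endpoint in terms of the value of $u$ there.

Given $u_0$, choose $A$ larger than both $\|u_0\|_{H^1}$ and $G(\|u_0\|_{H^1})$. Corollary \ref{local} gives a smooth solution on $[0,cA^{-4}]$. Whenever this solution is defined on $[0,T]$ with $T \leq 1$, we have $\|\nabla u(T)\|<A$, so the corollary extends it by a further time $cA^{-4}$. We thus reach time $1$ in finitely many steps. Repeating the argument from $u(1), u(2), \dots$ produces a global smooth solution.

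\subsection{Derivation of Conjecture \ref{long} from Conjecture \ref{reg}}\label{hard}

Let $F(A)$ be the supremum of $\|u(T)\|_{H^1}$ over all $0<T<\infty$ and all smooth solutions on $[0,T]$ with $\|u(0)\|_{H^1} \leq A$. This is non-decreasing in $A$, so it suffices to show that it is finite for each $A>0$.

Suppose it is not. Then there are smooth solutions $u_n$ on intervals $[0,T_n]$ with $\|u_n(0)\|_{H^1} \leq A$ and $\|u_n(T_n)\|_{H^1} \to \infty$. Lemma \ref{energy} with $v=0$ gives
\begin{equation}\label{diss}
\sup_{0 \leq t \leq T_n} \|u_n(t)\| \leq A, \qquad \int_0^{T_n} \|\nabla u_n\|^2\ dt \leq A^2/2.
\end{equation}
In particular $\|\nabla u_n(T_n)\| \to \infty$. It follows that for each fixed $B>0$ and all large $n$,
\begin{equation}\label{window}
\|\nabla u_n(t)\| > B \qquad \text{whenever } \max(0, T_n - cB^{-4}) \leq t \leq T_n.
\end{equation}
Indeed, if this failed at some such $t$, then Proposition \ref{weighted} on $[t,T_n]$ with $s=0$ would give $\|\nabla u_n(T_n)\| \leq 2B$. We apply \eqref{window} with three values of $B$, discarding finitely many $n$ each time.

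First take $B=A$. Since $\|\nabla u_n(0)\| \leq A$, we get $T_n > 2t_0$, where $t_0 := cA^{-4}/2$.

Next take $B=\sqrt{c}/A$, and write $L := cB^{-4} = A^4/c$. If $T_n \geq L$, the integral in \eqref{diss} would be at least $LB^2 = A^2$. Hence
$$ 2t_0 < T_n < L. $$

By \eqref{diss}, and by \eqref{bounds} with $s=0$ and $t=t_0$, the sequence $u_n(t_0)$ is bounded in every $H^k$. By Rellich's theorem we may pass to a subsequence converging in $L^2$. The limit $v_0$ is divergence-free and lies in every $H^k$, so it is smooth. Conjecture \ref{reg} provides a smooth solution $v$ on $[t_0,L]$ with $v(t_0)=v_0$. Let $K$ be the maximum of $|\nabla v|$ on $[t_0,L] \times \Omega$. As $\Omega$ has unit volume, we also have $\|\nabla v(t)\| \leq K$.

Finally take $B=K+1$, and let $\tau := \min(t_0, cB^{-4})>0$. The interval $[T_n-\tau,T_n]$ lies in $[t_0,L]$, and on it $\|\nabla(u_n-v)\|>1$ by \eqref{window}. Lemma \ref{energy} on $[t_0,T_n]$ therefore gives
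$$ 2\tau \leq 2\int_{t_0}^{T_n} \|\nabla(u_n-v)\|^2\ dt \leq e^{2KL} \|u_n(t_0)-v_0\|^2. $$
The right-hand side tends to zero, while $\tau$ does not depend on $n$. This contradiction completes the proof of Theorem \ref{main}. \qed

\section{Remarks}

Conjecture \ref{reg} was applied in Section \ref{hard} to a single datum $v_0$, for a time less than $L$. This datum inherits the bounds $\|v_0\| \leq A$, $\|\nabla v_0\| \leq 2A$ and $\|\nabla^{m+1} v_0\| \leq 2A(m/t_0)^m$ for all $m \geq 1$. Since $m^m \leq e^m m!$, it is real analytic. The proof thus gives an unconditional statement: if $F(A)=\infty$, then some real analytic divergence-free datum of $H^1$ norm at most $3A$ has no smooth solution on $[0,A^4/c]$.

The constants $c$, $t_0$ and $L$ can all be computed, but $K$ comes from the hypothetical solution $v$ and cannot be estimated by this method. As in \cite{tao}, we therefore obtain no rate of growth for $F$.

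The proof relies on the torus, both for Fourier series and for Rellich's theorem. On $\R^3$ one must also deal with the loss of compactness caused by translations; this is done by concentration compactness in \cite{tao-local}.

\end{document}
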